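# An elementary proof that the local rotation set is an interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conejeros proved that the local rotation set of a planar homeomorphism at a fixed point is an interval, and that each rational number in its interior is realized on compact invariant sets arbitrarily close to the fixed point. We give a short proof of this theorem and of its companions for the annulus. The main new observation is that the orbit segments which begin and end in any given closed essential annulus have an interval as their rotation set. No foliations are used. The only dynamical result we quote is Brouwer's theorem that an orientation-preserving homeomorphism of the plane with a periodic point has a fixed point.

## 1. Introduction

### Definitions

Let $\mathbb A=(\mathbb R/\mathbb Z)\times\mathbb R$. Its universal cover $\mathbb R^2$ has coordinate functions $x,y$ and deck translation $T(x,y)=(x+1,y)$. A *band* is a set $\mathbb R\times[a,b]$.

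Throughout, $f$ is a homeomorphism of $\mathbb A$ preserving the orientation and each end, and $F$ is a lift of $f$. Thus $F$ commutes with $T$, and $F^{\pm1}$ move the points of any band a bounded distance. For $z\in\mathbb A$ with lift $\tilde z$, put
$$D_n(z)=x(F^n\tilde z)-x(\tilde z).$$

The *rotation set* of a family of orbit segments $(z,fz,\dots,f^nz)$ is the set of all limits in $[-\infty,+\infty]$ of sequences $D_{n_j}(z_j)/n_j$ taken from the family with $n_j\to\infty$. Closures and intervals are taken in $[-\infty,+\infty]$, and an interval may be empty.

For a compact set $K\subset\mathbb A$, let $\rho_K$ be the rotation set of the segments with $z,f^nz\in K$. Put
$$\Theta(K)=\bigcap_{i\in\mathbb Z}f^iK,\qquad \rho_{\rm ann}=\operatorname{Cl}\bigcup_K\rho_K .$$

An orientation-preserving homeomorphism of $\mathbb C$ fixing $0$ restricts to a map $f$ as above, through the identification $(x,y)\mapsto e^{y+2\pi ix}$ of $\mathbb A$ with $\mathbb C\setminus\{0\}$. The point $0$ is the lower end of $\mathbb A$. For neighbourhoods $W\subset V$ of $0$, let $\rho_{V,W}$ be the rotation set of the segments that lie in $V$ and have $z,f^nz\notin W$. This set grows when $V$ grows or $W$ shrinks. Le Roux's *local rotation set* [LR] is
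$$\rho_{\rm loc}=\bigcap_V\operatorname{Cl}\bigcup_{W\subset V}\rho_{V,W}.$$

The rotation sets of an isotopy from the identity to $f$ are, by definition, those of the associated lift $F$. We write $\rho_{\rm loc}(F)$, and so on, when the map needs to be named.

A set is *free* for a map if it is disjoint from its image. A *free curve* is an essential Jordan curve in $\mathbb A$ that is free for $f$. A *closed essential annulus* is the compact region bounded by two disjoint essential Jordan curves.

### Known results

The following theorems are due to Conejeros [C], whose lettering we keep. The first answers a question of Le Roux.

**Theorem A.** *The set $\rho_{\rm loc}$ is an interval. More precisely, let $p/q$ be a rational number in the interior of its convex hull. Then for every neighbourhood $V$ of $0$ there is a compact $f$-invariant set $K\subset V\setminus\{0\}$ with $p/q\in\rho_K$.*

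**Theorem B.** *The set $\rho_{\rm ann}$ is an interval.*

**Theorem C.** *Let $A_0,A_1$ be the two adjacent closed annuli determined by three disjoint free curves. Suppose that $\Theta(A_0)$ and $\Theta(A_1)$ are nonempty, one with rotation set in $(0,+\infty)$ and the other with rotation set in $(-\infty,0)$. Then $0\in\rho_{\Theta(A_0\cup A_1)}$.*

**Theorem D.** *If the closed annulus $A$ is bounded by two disjoint free curves, then $\rho_{\Theta(A)}$ is an interval.*

Le Roux [LR] had earlier treated the case in which some neighbourhood of $0$ contains no free curve. In that case he obtained fixed points of $F$ whose projections accumulate at $0$, whenever $\rho_{\rm loc}$ has elements of both signs. See also [LSV, §7.4.1] for area-preserving maps.

The only proof of the general case that I know is the one in [C]. It uses Le Calvez's equivariant foliation theorem [LC], an extension theorem for local homeomorphisms, local transversality, and perturbations and surgeries of foliations. These reduce Theorem A to Theorem C, which is proved by constructing stable and unstable branches and showing that they intersect. Theorems B and D then require a further case analysis.

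### What is new

We reverse the order of the argument, starting from the following statement. It has no dynamical hypothesis and appears to be new.

**Theorem 1.** *For every closed essential annulus $A$, the set $\rho_A$ is an interval.*

Its proof rests on the fact that two paths in a half-plane with interlaced endpoints must meet (§2). Theorem B follows at once, and Theorems C and D follow by an averaging argument (§3).

For Theorem A it remains to find fixed points or free curves near $0$. This is the content of Le Roux's theorem. Rather than quote it, we give a direct proof by a parity argument (§4).

Besides standard plane topology, namely the Jordan–Schoenflies theorem and covering spaces, we use only the following classical result, and only in §4.

**Brouwer's theorem** ([B]; see [Fa] for a short proof). *An orientation-preserving homeomorphism of the plane that has a periodic point has a fixed point.*

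## 2. Proof of Theorems 1 and B

A path-connected set that is disjoint from one of its translates cannot leave a band and re-enter it far away. This idea is akin to the quasi-convexity that Misiurewicz and Ziemian [MZ] used on the torus.

**Lemma 2.** *Let $B=\mathbb R\times[a,b]$ and $m\ge1$. Let $C\subset\mathbb R^2$ be path-connected, with $C\cap T^mC=\emptyset$. If $x(C\cap B)$ misses an interval $[s,s+m]$, then it lies on one side of that interval.*

*Proof.* Otherwise some path in $C$ joins $B\cap\{x\le s\}$ to $B\cap\{x\ge s+m\}$. Take a subpath $\alpha$ joining these two sets and meeting them only at its endpoints. Then $\alpha$ meets $B$ only at its endpoints. So it lies in one of the half-planes $\{y\ge b\}$, $\{y\le a\}$, and its endpoints lie on the boundary line, at abscissae $u<s$ and $v>s+m$. Since
$$u<u+m<v<v+m,$$
the endpoints of $\alpha$ and $T^m\alpha$ are interlaced. Hence these paths meet, a contradiction. ∎

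*Proof of Theorem 1.* By the Schoenflies theorem we may conjugate $f$, preserving the orientation and the ends, so that $A$ lifts to a band $B=\mathbb R\times[a,b]$. For $z,f^nz\in A$, this changes $D_n(z)$ by a bounded amount, so $\rho_A$ is unchanged. We may assume that $\rho_A\neq\emptyset$.

*The return times have bounded gaps.* Let
$$S=\{n\ge1: f^nA\cap A=\emptyset\}.$$
For $n\in S$, the annulus $f^nA$ lies above or below $A$. The relation "lies below" is transitive and is preserved by $f$. If $f^nA$ were below $A$ and $f^{n'}A$ above it, then $f^{nn'}A$ would be both below and above $A$. So the side is the same for all $n\in S$, and it follows that $S$ is closed under addition.

Since $\rho_A\ne\emptyset$, the complement of $S$ is infinite. Therefore $1\notin S$. Also, there is $k\ge1$ such that $S$ contains no $k$ consecutive integers: take any $k\in S$, or $k=1$ if $S$ is empty.

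*The returns cannot jump.* As $1\notin S$, we can choose $M\ge1$ so large that $Q=[-M,M]\times[a,b]$ meets $FQ$. Then
$$C=Q\cup FQ\cup\dots\cup F^kQ$$
is compact and path-connected. Choose $m\ge1$ with $C\cap T^mC=\emptyset$. Since $F$ commutes with $T$, Lemma 2 applies to every $F^nC$, with the same $m$.

Put $E_n=x(F^nQ\cap B)$. This set is nonempty exactly when $n\notin S$. Since $Q$ is bounded and projects onto $A$, the set $\rho_A$ consists of the limits of sequences $t_j/n_j$ with $t_j\in E_{n_j}$ and $n_j\to\infty$. Put
$$H_n=x(F^nC\cap B)=E_n\cup\dots\cup E_{n+k}.$$
The sets $H_n$ and $H_{n+1}$ share the nonempty set $E_{n+1}\cup\dots\cup E_{n+k}$.

Let $c\in\mathbb R\setminus\rho_A$. Then $\operatorname{dist}(cn,H_n)\to\infty$. By Lemma 2, for all large $n$ the set $H_n$ lies entirely on one side of $cn$, at a distance greater than $|c|$. Since $H_n$ meets $H_{n+1}$, this side is eventually independent of $n$. Hence $\rho_A\subset[c,+\infty]$ or $\rho_A\subset[-\infty,c]$. So $\rho_A$ is an interval. ∎

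*Proof of Theorem B.* The set $\bigcup_K\rho_K$ is the increasing union of the intervals $\rho_{(\mathbb R/\mathbb Z)\times[-n,n]}$. So it is an interval, and so is its closure. ∎

This also shows that every compact subinterval of the interior of $\rho_{\rm ann}$ lies in a single set $\rho_K$.

## 3. Proof of Theorems C and D

**Lemma 3.** *If the closed annulus $A$ is bounded by two disjoint free curves, then $\rho_A=\rho_{\Theta(A)}$.*

*Proof.* Clearly $\rho_{\Theta(A)}\subset\rho_A$. Conversely, let $c=\lim D_{n_j}(z_j)/n_j$, where $z_j,f^{n_j}z_j\in A$ and $n_j\to\infty$.

Each closed side of a free curve is mapped into itself by $f$ or by $f^{-1}$. So the times that an orbit spends in that side form an interval of $\mathbb Z$. The annulus $A$ is the intersection of two such sides. Hence $f^iz_j\in A$ for all $0\le i\le n_j$. In particular, $c$ is finite.

Put $\sigma_n=D_n-cn$, so that $\sigma_n=\sum_{i=0}^{n-1}\sigma_1\circ f^i$. Choose $M>0$ with $|\sigma_1|\le M$ on $A$. Fix integers $1\le r\le l$, and consider the numbers
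$$\sigma_r(f^iz_j),\qquad l\le i\le n_j-l .$$
Consecutive ones differ by at most $2M$. As $j\to\infty$, their sum is $r\sigma_{n_j}(z_j)+O(1)=o(n_j)$. If they all had absolute value greater than $M$, they would all have the same sign, and their sum would have absolute value at least $M(n_j-2l)$. This is impossible for large $j$.

So there is a point $w_l$ with $|\sigma_r(w_l)|\le M$ and $f^iw_l\in A$ for $|i|\le l$. Keep $r$ fixed and take a limit point as $l\to\infty$. We obtain $w\in\Theta(A)$ with $|D_r(w)/r-c|\le M/r$. Since $r$ is arbitrary, $c\in\rho_{\Theta(A)}$. ∎

Theorem D follows from Theorem 1 and Lemma 3. In the setting of Theorem C, the set $\rho_{\Theta(A_0\cup A_1)}$ is therefore an interval. It contains both a positive and a negative number, so it contains $0$. ∎

## 4. Free rays and free curves

A *descending ray* is the image of an injective continuous map $[0,\infty)\to\mathbb R^2$ along which $y\to-\infty$. We show that an $F$-free descending ray forces a sign on $\rho_{\rm loc}$. We then show that such a ray exists unless there are fixed points or free curves near $0$.

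The first statement is a variant of an observation made in [LR] and [C] for positive arcs and for leaves of a foliation.

**Lemma 4.** *If $F$ has a free descending ray $\delta$, then $\rho_{\rm loc}\subset[0,+\infty]$ or $\rho_{\rm loc}\subset[-\infty,0]$.*

*Proof.* Shorten $\delta$ so that it starts at a highest point, and add the vertical half-line above that point. This gives a properly embedded line $\ell$ that meets every band in a compact set. Its complement has two components $L$ and $R$. In every band, the points far to the left belong to $L$, and those far to the right belong to $R$.

The descending ray $F\delta$ misses $\delta$, so some tail of it misses $\ell$. Suppose that this tail lies in $R$; the other case is symmetric. The height $y$ is bounded below on the rest of $F\ell$. So there is $h$ with
$$F\ell\cap\{y\le h\}\subset R .$$
Choose a tail $\delta'\subset\{y\le h\}$ of $\delta$, and then $h'\le h$ with $\ell\cap\{y\le h'\}\subset\delta'$. The set
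$$Z=\delta'\cup\big((L\cup\ell)\cap\{y\le h'\}\big)$$
is connected: from any point of the second part, move horizontally to the right until first meeting $\ell$, necessarily at a point of $\delta'$.

Moreover $Z$ misses $F\ell$, so $F^{-1}Z$ lies in $L$ or in $R$. Looking at points far to the left on the line $y=h'$, we see that $F^{-1}Z\subset L$. Consequently,
$$z\in R\ \text{ and }\ y(Fz)\le h'\quad\Longrightarrow\quad Fz\in R. \tag{1}$$

Let $V$ be the neighbourhood of $0$ given by $y\le h'$, and let $W\subset V$ be another neighbourhood. The set $V\setminus W$ lifts into a band. Choose $M$ such that $|x|\le M$ on the part of $\ell$ in this band.

Given an orbit segment in $V$ with both ends outside $W$, lift it so that it starts at an abscissa in $(M,M+1]$. It then starts in $R$, so by (1) it ends in $R$, at an abscissa at least $-M$. Thus $D_n\ge-2M-1$ for all such segments. So $\rho_{V,W}\subset[0,+\infty]$ for every $W$, which proves the lemma. ∎

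The next proposition is a local relative of the free line theorem in [G]. Using boundaries of attracting unions of bricks is a standard device [LCS], and Step 1 below is Franks's perturbation argument [Fr].

**Proposition 5.** *Suppose that $F$ has no fixed point in a half-plane $H=\{y<h\}$. Then $F$ has a free descending ray, or the projection of $H$ to $\mathbb A$ contains a free curve.*

*Proof.* Suppose that neither conclusion holds.

Choose a half-plane $P=\{y\le h_0\}$ with $P\cup FP\subset H$, and let $\Delta$ be its boundary line. Tile $P$ like a brick wall. That is, use closed rectangles, called *bricks*, laid in horizontal rows, so that the tiling is locally finite and $T$-invariant and the vertical joints of adjacent rows never line up.

On each band in $P$, the map $F$ is uniformly continuous and $|Fz-z|$ has a positive lower bound. So, letting the size depend on the row, we can make every brick free for $F$. Only finitely many $T$-orbits of bricks meet a given band.

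For bricks $b,b'$, write $b\to b'$ if $Fb\cap b'\ne\emptyset$. This defines a $T$-invariant directed graph.

**Step 1. The graph has no cycle.**

Otherwise take a shortest cycle $(b_i)_{i\in\mathbb Z/n\mathbb Z}$. Its bricks are distinct, and the only arrows between them are $b_i\to b_{i+1}$. Choose $z_i\in b_i$ with $Fz_i\in b_{i+1}$. Neither $z_i$ nor $Fz_{i-1}$ lies in a brick $b_j$ with $j\neq i$, as this would give a further arrow.

Join $Fz_{i-1}$ to $z_i$ by a polygonal arc, possibly a single point, that lies in the interior of $b_i$ except perhaps at its ends. These arcs are free and pairwise disjoint. So they have free, pairwise disjoint disc neighbourhoods $U_i\subset H$.

Let $\varphi$ be a composition of homeomorphisms supported in the $U_i$, chosen so that $\varphi(Fz_{i-1})=z_i$. Put $\Phi=\varphi\circ F$. Then $\Phi P\subset H$, and the points $z_i$ form a periodic orbit of $\Phi$ in $P$. If $\Phi z=z$, then either $Fz=z$, or $z$ and $Fz$ lie in the same $U_i$. So $\Phi$ has no fixed point in $H$.

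Let $\Omega$ be the component of $\mathbb R^2\setminus\operatorname{Fix}\Phi$ containing $H$. It is $\Phi$-invariant, because $\Phi P\subset H$. Its universal cover $\hat\Omega$ is a plane, and the covering has a section $s:H\to\hat\Omega$. Since $P$ is connected, $\Phi|_\Omega$ has a lift $\hat\Phi$ with $\hat\Phi\circ s=s\circ\Phi$ on $P$. This lift preserves orientation, has the periodic point $s(z_0)$, and has no fixed point. This contradicts Brouwer's theorem.

**Step 2. Traps and their boundaries.**

For a set $X$ of bricks, let $\partial X$ be the set of points that lie both in a brick of $X$ and in a brick not in $X$. At most three bricks meet at any point. So $\partial X$ is a polygonal one-dimensional manifold, closed in $P$, whose endpoints are exactly its points on $\Delta$. The construction is local:

> (L) If $\Gamma$ is a compact component of $\partial X$, and $X'$ agrees with $X$ on the bricks meeting $\Gamma$, then $\Gamma$ is a component of $\partial X'$.

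Call $X$ a *trap* if $b\in X$ and $b\to b'$ imply $b'\in X$. Unions, intersections and $T$-translates of traps are traps. The boundary of a trap is free for $F$: if $z$ and $Fz$ both lay in $\partial X$, there would be an arrow from a brick in $X$ to a brick outside $X$.

Call a trap $X$ *periodic* if $TX=X$. In that case $\partial X$ projects to an $f$-free one-dimensional manifold in $\mathbb A$. No component of the projection is an essential circle, by assumption. None is noncompact, since a half-line in it would tend to the lower end and would lift to a free descending ray. So the components of the projection are compact arcs and inessential circles. Hence all components of $\partial X$ are compact.

Call a trap $Y$ *monotone* if $TY\subset Y$ or $T^{-1}Y\subset Y$. It determines two periodic traps,
$$Y^-=\bigcap_{i\in\mathbb Z}T^iY,\qquad Y^+=\bigcup_{i\in\mathbb Z}T^iY .$$
Along each $T$-orbit of bricks, membership in $Y$ changes at most once, and always in the same direction. So in every band, $Y$ agrees with $Y^-$ far to one side and with $Y^+$ far to the other.

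Fix a band $B$. The components of $\partial Y^\pm$ that meet $B$ are compact, and there are finitely many of them modulo $T$. So they have bounded diameter and lie in a larger band. By (L) we obtain:

> (E) The components of $\partial Y$ that meet $B$ sufficiently far to one side are exactly those of $\partial Y^-$. Sufficiently far to the other side, they are exactly those of $\partial Y^+$.

A noncompact component of $\partial Y$ would therefore meet every band in a bounded set, and so would contain a free descending ray. Thus all components of $\partial Y$ are compact too.

**Step 3. A parity invariant.**

Let $Y$ be a monotone trap. Each component of $\partial Y$ that meets $\Delta$ is an arc with both endpoints on $\Delta$. Call such an arc an *arch*, and its endpoints *feet*. By (E), the arches have bounded diameter.

Choose a point $o\in\Delta$ that is not on a joint. Let $\varepsilon(o)$ be $1$ if the brick containing $o$ belongs to $Y$, and $0$ otherwise. Define
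$$\chi(Y)=\varepsilon(o)+\#\{\text{arches with one foot on each side of }o\}\pmod 2 .$$
When $o$ passes a foot, both terms change by one, and neither changes anywhere else. So $\chi(Y)$ does not depend on $o$. Taking $o$ far to each side and using (E) gives
$$\chi(Y^-)=\chi(Y)=\chi(Y^+). \tag{2}$$

**Step 4. A trap that violates (2).**

The empty trap has $\chi=0$, and the trap of all bricks has $\chi=1$.

Let $X$ be the union or the intersection of a nonempty family of periodic traps that is totally ordered by inclusion. The bricks that lie in the top row or meet an arch of $X$ form finitely many $T$-orbits. So some member of the family agrees with $X$ on all these bricks. That member has the same feet as $X$, hence by (L) the same arches, and hence the same value of $\chi$.

By Zorn's lemma, there is therefore a maximal periodic trap $X_0$ with $\chi(X_0)=0$. Likewise, among the periodic traps that contain $X_0$ and have $\chi=1$, there is a minimal one, $X_1$.

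Choose $b\in X_1\setminus X_0$. Let $Z$ be the trap consisting of $b$ and all bricks reachable from $b$ by a directed path. It cannot contain both $T^ib$ and $T^{-j}b$ with $i,j>0$. Otherwise, concatenating translates of the two paths would lead from $b$ to $T^{ij}b$ and back to $b$, contrary to Step 1. So we can choose $\tau\in\{T,T^{-1}\}$ such that $\tau^{-j}b\notin Z$ for all $j>0$. Put
$$Y=X_0\cup\bigcup_{i\ge0}\tau^iZ .$$
This is a monotone trap with $X_0\subset Y\subset X_1$. It contains $b$ but not $\tau^{-1}b$. Hence
$$X_0\subset Y^-\subsetneq X_1\qquad\text{and}\qquad X_0\subsetneq Y^+ .$$
The minimality of $X_1$ gives $\chi(Y^-)=0$, and the maximality of $X_0$ gives $\chi(Y^+)=1$. This contradicts (2). ∎

## 5. Proof of Theorem A

**The case $p/q=0$.** Suppose that $\rho_{\rm loc}$ has both a positive and a negative element, possibly infinite. Let $V$ be a neighbourhood of $0$. If some fixed point of $F$ projects into $V$, take $K$ to consist of its projection.

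Otherwise, $F$ has no fixed point in any sufficiently low half-plane. By Lemma 4, it has no free descending ray. So by Proposition 5, every neighbourhood of $0$ contains a free curve.

Choose a free curve $\gamma$ bounding a closed disc $U\subset V$ around $0$. By the definition of $\rho_{\rm loc}$, there is a neighbourhood $W\subset U$ of $0$ such that $\rho_{U,W}$ has both a positive and a negative element. Choose a second free curve $\gamma'$, bounding a closed disc in the interior of $W$.

The closed annulus $A\subset V\setminus\{0\}$ between $\gamma$ and $\gamma'$ contains $U\setminus W$. So $\rho_{U,W}\subset\rho_A$. By Theorem 1 and Lemma 3,
$$0\in\rho_A=\rho_{\Theta(A)} .$$
Take $K=\Theta(A)$.

**The general case.** Let $q\ge1$, and consider the lift $G=T^{-p}F^q$ of $f^q$. We check the standard inclusion
$$q\,\rho_{\rm loc}(F)-p\subset\rho_{\rm loc}(G). \tag{3}$$
It is enough to consider bounded neighbourhoods $W\subset V$. Put $W'=\bigcap_{r=0}^{q-1}f^{-r}W$. Take an orbit segment of length $n$ in $V$ with both ends outside $W$, and shorten it to length $q\lfloor n/q\rfloor$. Its ends now lie outside $W'$. Its displacement has changed by a bounded amount, because $V\setminus W$ is relatively compact in $\mathbb A$. So $q\,\rho_{V,W}(F)-p\subset\rho_{V,W'}(G)$, and (3) follows.

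Now let $p/q$ lie in the interior of the convex hull of $\rho_{\rm loc}(F)$, and let $V$ be any neighbourhood of $0$. By (3), the first case applies to $G$. It gives a compact $f^q$-invariant set $K'\subset\bigcap_{r=0}^{q-1}f^{-r}V$, not containing $0$, with $0\in\rho_{K'}(G)$. Then
$$K=K'\cup fK'\cup\dots\cup f^{q-1}K'$$
is a compact $f$-invariant subset of $V\setminus\{0\}$, and $p/q\in\rho_K(F)$. This is the second assertion of the theorem.

Finally, $\rho_K\subset\rho_{V,V\setminus K}$. Since $V$ was arbitrary, $p/q\in\rho_{\rm loc}$. Thus the closed set $\rho_{\rm loc}$ contains every rational number in the interior of its convex hull, so it is an interval. ∎
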